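\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\od}{\mathscr{D}}
\newcommand{\og}{\mathscr{G}rav}
\newcommand{\Grav}{\on{Grav}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\Res}{\on{Res}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Cauchy's formula and the formality of the gravity operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

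\begin{document}

\begin{abstract}
Dupont and Horel showed that the Westerland and Getzler--Kapranov chain models of the gravity operad are formal and have isomorphic homology. We give an elementary proof. Its main point is that, by Cauchy's formula, integrating Arnold's forms over basic currents on the little disks operad is a strict morphism of operads.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Getzler's gravity operad \cite{Get94,Get95} is built on the shifted homology groups $H_{*-1}(\M_{0,n+1})$ of the moduli spaces of pointed genus zero curves. Its compositions can be defined through the transfer to the homology of the little $2$-disks operad $\od$, or through residues along the boundary of $\Mbar_{0,n+1}$. Each definition has a chain level version. Westerland \cite{Wes08} takes the homotopy fixed points of the circle acting on the chains of $\od$. Getzler and Kapranov \cite{GK98} dualize the complexes of smooth logarithmic forms.

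The purpose of this note is to give a simple proof of the theorem of Dupont and Horel \cite{DH18}: the Westerland model is formal over $\Q$ (Theorem \ref{theo: W}), the Getzler--Kapranov model is formal (Theorem \ref{theo: GK}), and the transfer is an isomorphism between their rational homology operads (Theorem \ref{theo: comparison}).

The first statement is the difficult one. Its proof in \cite{DH18} uses the action of the Grothendieck--Teichm\"uller group, Drinfeld's theorem that the cyclotomic character is surjective, and the computation of the homotopy automorphisms of $\od$. Cirici and Horel \cite{CH20} recast it in terms of mixed Hodge structures. Another route starts from the formality of the framed little disks operad \cite{GS10}, as Campos and Ward \cite{CW18} do for a related chain model; see also \cite{BCH25} on equivariant formality. The work closest to ours is that of Vaintrob \cite{Vai21} and of Dupont, Panzer and Pym \cite{DPP24}. Following an idea of Beilinson, they derive the formality of $\od$ from logarithmic forms. The obstacle is that Arnold's forms $d\log(z_j-z_k)$ are compatible with the insertion of disks only in the limit where the inserted configuration is infinitely small. These authors realize that limit by replacing $\od$ with an operad of log schemes.

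Our observation, which we have not found in the literature, is that no limit is needed. Rotate the inserted configuration by $t\in S^1$. The pullback of an Arnold form then extends holomorphically to $|t|\leq 1$, so its mean over the circle is its value at $t=0$. A rotation-invariant current only sees this mean. We obtain in this way an explicit quasi-isomorphism from an operad of currents on the ordinary little disks to the gravity operad (Proposition \ref{prop: Cauchy}). A de Rham argument identifies this operad of currents with the complexified Westerland model. The same pullback formula (Lemma \ref{lemm: pullback}) computes residues, and so it also gives the other two statements, for which \cite{DH18} uses Hodge theory and real blow-ups.

Beyond textbook material, we use Arnold's description of the cohomology of configuration spaces, de Rham's theorem for currents and for logarithmic forms, and the general fact that formality descends from $\C$ to $\Q$. We use no formality theorem for $\od$, and no associator, graph complex, Hodge theory or log scheme.

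\subsection*{Notations and conventions}

Homology has rational coefficients unless otherwise indicated. Our linear operads vanish in arity $0$ and are spanned by the identity in arity $1$. Accordingly, $n$, $r$ and $s$ denote integers $\geq 2$, and $n=r+s-1$ whenever a composition $\circ_i$ is discussed. We put $\ell(f)=\frac{1}{2\pi\sqrt{-1}}\frac{df}{f}$.

We write $\Omega(M)$ for the Fr\'echet complex of smooth complex-valued forms on a manifold $M$. Its continuous dual $\Omega(M)'$ is the complex of compactly supported currents, with $\pair{\partial c}{\alpha}=\pair{c}{d\alpha}$. Smooth singular chains compute singular homology, and by de Rham's theorem \cite[Chapter IV]{dR84} integration is a quasi-isomorphism from smooth complex chains to $\Omega(M)'$. We have $\Omega(M_1\times M_2)=\Omega(M_1)\widehat{\otimes}\Omega(M_2)$ \cite[Theorem 51.6]{Tre67}. Products of currents, and of homology classes, are normalized by $\pair{c_1\times c_2}{\alpha_1\times\alpha_2}=\pair{c_1}{\alpha_1}\pair{c_2}{\alpha_2}$. If $S^1$ acts on $M$, then $\iota$ denotes contraction with the generating vector field of period $1$.

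\section{The Westerland model}

\subsection{Definition}

Let $\od(n)$ be the manifold of configurations of $n$ disjoint closed disks in the open unit disk, with centers $z_j$ and radii $\rho_j$, and let $\od(1)=\{\mathrm{id}\}$. The circle acts on the operad $\od$ by rotating the centers. Allowing tangent disks or more unary operations gives a larger operad, into which $\od$ includes by an equivariant weak equivalence. This does not change the following construction up to quasi-isomorphism.

If a simplicial group $G$ acts on a simplicial vector space $V$, the homotopy fixed points $V^{hG}$ are the totalization of the cobar construction $[p]\mapsto\on{Map}(G^p,V)$. This functor of $V$ preserves weak equivalences and is lax symmetric monoidal, and there are monoidal natural maps $V^G\to V^{hG}\to V$. Let $S_\bullet(X)$ be the simplicial $\Q$-vector space spanned by $\on{Sing}(X)$, and let $N$ be the normalized chain functor, equipped with the shuffle product.

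\begin{defi}[{\cite{Wes08}, \cite[\S 2.2]{DH18}}]
The \emph{Westerland model} is the operad
\[\og^W=N\big(S_\bullet(\od)^{h\on{Sing}(S^1)}\big).\]
We write $\Grav^W$ for its homology.
\end{defi}

We recall how this homology is computed in those references. Let $\Lambda=H_*(S^1)$ be the exterior algebra on the fundamental class $\Delta$.

\begin{lemm}\label{lemm: fixed points}
Suppose that $H_*(G)=\Lambda$ and that $\pi_*V$ is a free $\Lambda$-module. Then $\pi_*(V^{hG})\to\pi_*V$ is injective with image $\ker\Delta$.
\end{lemm}

\begin{proof}
The group $\pi_t\on{Map}(G^p,V)$ consists of the linear maps $\Lambda^{\otimes p}\to\pi_*V$ of degree $t$. The spectral sequence of the totalization \cite[X.6]{BK72} therefore has second page $\on{Ext}^p_\Lambda(\Q,\pi_*V)$. These groups are the cohomology of the complex $\pi_*V\xrightarrow{\Delta}\pi_*V\xrightarrow{\Delta}\cdots$, which is $\ker\Delta$ for $p=0$ and vanishes for $p>0$. So the spectral sequence collapses and converges to $\ker\Delta$.
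\end{proof}

The equivariant map $u=(z_2-z_1)/|z_2-z_1|$ from $\od(n)$ to $S^1$ gives a splitting
\begin{equation}\label{eqn: splitting}
\od(n)=S^1\times B(n),\qquad B(n)=u^{-1}(1).
\end{equation}
Taking centers is a homotopy equivalence from $\od(n)$ to the space $\Conf_n$ of configurations of $n$ points in $\C$. It induces one from $B(n)$ to $\M_{0,n+1}=\Conf_n/(\C\rtimes\C^\times)$. Thus $H_*(\od(n))$ is free over $\Lambda$, and the transfer
\[\tau:H_{*-1}(\M_{0,n+1})\to H_*(\od(n)),\qquad \tau x=[S^1]\times x,\]
is injective with image $\ker\Delta$. Lemma \ref{lemm: fixed points} identifies $\Grav^W$ with the suboperad $\ker\Delta=\on{im}\tau$ of $H_*(\od)$.

\subsection{Arnold forms}

Let $A(n)$ be the $\Q$-algebra of differential forms on $\Conf_n$ generated by the closed forms $\omega_{jk}=\ell(z_j-z_k)$. We also view its elements as forms on $\od(n)$. Arnold's theorem \cite{Arn69} states that $A(n)\to H^*(\Conf_n)$ is an isomorphism.

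Let $R(n)\subset A(n)$ be the subalgebra generated by the differences $\omega_{jk}-\omega_{j'k'}$. It consists of forms pulled back from $\M_{0,n+1}$. The coordinates $z_1$ and $z_2-z_1$ identify $\Conf_n$ with $\C\times\C^\times\times\M_{0,n+1}$, so
\begin{equation}\label{eqn: A and R}
A(n)=R(n)\oplus\omega_{12}R(n).
\end{equation}
By the K\"unneth formula, Arnold's isomorphism is the sum of two copies of the map $R(n)\to H^*(\M_{0,n+1})$, which is therefore an isomorphism. For every generator $\omega=\omega_{jk}$ we have $\iota\omega=1$, hence $\iota A(n)=R(n)$, and
\begin{equation}\label{eqn: transfer}
\pair{\tau x}{\alpha+\omega\beta}=\pair{x}{\beta}\qquad(\alpha,\beta\in R(n)).
\end{equation}
In particular, $\tau$ is $\Sigma_n$-equivariant and $\Grav^W(n)$ is the annihilator of $R(n)$.

By Arnold's theorem, the composition $\circ_i:\od(r)\times\od(s)\to\od(n)$ induces in cohomology a morphism of algebras
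\[\delta:A(n)\to A(r)\otimes A(s).\]
We denote the generators of the two factors by $\omega'_{jk}$ and $\omega''_{jk}$, and the contraction for the rotation of the second factor by $\iota''$. To compare $\delta$ with the pullback of forms, consider the complex manifold
\[U=\big\{(z,w,q)\in\Conf_r\times\Conf_s\times\C\ :\ |qw_k|<|z_j-z_i|\text{ for all }j\neq i\text{ and all }k\big\}.\]
Let $m:U-\{q=0\}\to\Conf_n$ be the map that replaces the point $z_i$ by the points $z_i+qw_1,\ldots,z_i+qw_s$. On centers, the composition of little disks is given by $m$ with $q=\rho_i$.

\begin{lemm}\label{lemm: pullback}
For every $\alpha\in A(n)$ there are holomorphic forms $a$ and $b$ on $U$ such that
\[m^*\alpha=a+\ell(q)\wedge b,\qquad a|_{q=0}=\delta\alpha,\qquad b|_{q=0}=\iota''\delta\alpha.\]
\end{lemm}

\begin{proof}
Since $\ell(q)^2=0$ and $\iota''$ is a derivation, the forms $\alpha$ with this property form a subalgebra. It is thus enough to treat the generators. According to whether a generator involves none, one or two of the new points, its pullback is
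\[\omega'_{jj'},\qquad \ell(z_j-z_i-qw_k),\qquad\text{or}\qquad\omega''_{kk'}+\ell(q).\]
Its image under $\delta$ is respectively $\omega'_{jj'}$, $\omega'_{ji}$ or $\omega''_{kk'}$. Indeed, on $\od(r)\times\od(s)$ the functions $z_j-z_i-t\rho_iw_k$ with $0\leq t\leq 1$ form a homotopy of maps to $\C^\times$, and $\ell(\rho_i)$ is exact. The claim follows, with $b=0$ in the first two cases and $b=1$ in the third.
\end{proof}

In the language of \cite{DPP24}, the form $a|_{q=0}$ is a regularized pullback of $\alpha$.

\subsection{A model by currents}

Let $M$ be a manifold with a circle action. We call a continuous linear map $\varphi$ defined on $\Omega(M)$ \emph{basic} if $\varphi\circ\iota=0$ and $\varphi\circ t^*=\varphi$ for all $t\in S^1$. Basic currents form a subcomplex of $\Omega(M)'$, by Cartan's formula. They are preserved by equivariant pushforward. A product of basic currents is basic for the diagonal action, as one checks on the forms $\alpha_1\times\alpha_2$, which span a dense subspace.

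\begin{defi}
We denote by $\og^b(n)$ the complex of basic currents on $\od(n)$. These complexes form an operad $\og^b$, with $c_1\circ_ic_2=(\circ_i)_*(c_1\times c_2)$.
\end{defi}

Operads of currents appear in \cite{GNPR05}, and chain models defined as the kernel of a rotation operator appear in \cite{CW18}.

The splitting \eqref{eqn: splitting} makes basic maps explicit. Put $\theta=\ell(u)$. The average of $\alpha\in\Omega(\od(n))$ over the circle can be written uniquely as $\alpha_0+\theta\wedge\alpha_1$ with $\alpha_0,\alpha_1\in\Omega(B(n))$. This defines a basic retraction of complexes
\begin{equation}\label{eqn: retraction}
\Omega(\od(n))\to\theta\wedge\Omega(B(n)),\qquad\alpha\mapsto\theta\wedge\alpha_1.
\end{equation}
Since $\alpha_0=\iota(\theta\wedge\alpha_0)$, a map is basic if and only if it factors through \eqref{eqn: retraction}. In particular, the basic currents are the products $[S^1]\times c$ with $c\in\Omega(B(n))'$. Hence the inclusion $\og^b(n)\subset\Omega(\od(n))'$ induces an isomorphism
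\begin{equation}\label{eqn: homology of basic}
H_*(\og^b(n))\xrightarrow{\ \simeq\ }\Grav^W(n)\otimes\C\subset H_*(\od(n);\C).
\end{equation}

The next proposition is the heart of this note.

\begin{prop}\label{prop: Cauchy}
Restricting currents to Arnold forms defines a quasi-isomorphism of operads
\[\og^b\to\Grav^W\otimes\,\C.\]
\end{prop}

\begin{proof}
The restriction $\og^b(n)\to\on{Hom}(A(n),\C)=H_*(\od(n);\C)$ is $\Sigma_n$-equivariant, and it is a chain map because Arnold forms are closed. It lands in $\Grav^W(n)\otimes\C$ because basic currents vanish on $R(n)=\iota A(n)$. In homology it induces \eqref{eqn: homology of basic}. It remains to prove that
\[\pair{c_1\circ_ic_2}{\alpha}=\pair{c_1\times c_2}{\delta\alpha}\]
for $c_1\in\og^b(r)$, $c_2\in\og^b(s)$ and $\alpha\in A(n)$.

For a complex number $t$ with $|t|\leq1$, define
\[f_t:\od(r)\times\od(s)\to U,\qquad f_t(x,y)=(z,w,t\rho_i),\]
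where $z$ and $w$ are the centers of $x$ and $y$, and $\rho_i$ is the $i$-th radius of $x$. This map lands in $U$ because $|\rho_iw_k|<\rho_i<|z_j-z_i|$. With $a$ and $b$ as in Lemma \ref{lemm: pullback}, put
\[\beta_t=f_t^*a+\ell(\rho_i)\wedge f_t^*b.\]
For $|t|=1$ we have $\ell(t\rho_i)=\ell(\rho_i)$, so $\beta_t$ is the pullback of $\alpha$ along $(x,y)\mapsto x\circ_i(ty)$. As $c_2$ is invariant,
\[\pair{c_1\circ_ic_2}{\alpha}=\pair{c_1\times c_2}{\beta_t}\qquad\text{for all }t\in S^1.\]
At each point of $\od(r)\times\od(s)$, the coefficients of $\beta_t$ are holomorphic functions of $t$ on the closed unit disk. By Cauchy's formula, the mean of $\beta_t$ over $S^1$ is $\beta_0$. Currents are continuous, so they commute with this mean, and we get
\[\pair{c_1\circ_ic_2}{\alpha}=\pair{c_1\times c_2}{\beta_0}=\pair{c_1\times c_2}{\delta\alpha+\ell(\rho_i)\wedge\iota''\delta\alpha}.\]
The last term contributes zero because $c_2\circ\iota=0$.
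\end{proof}

\subsection{Chains vs.\ currents}

To compare $\og^b$ with $\og^W$, we use a simplicial version of currents. For a non-negatively graded cochain complex $V$ of Fr\'echet spaces, let $Z(V)$ be the simplicial vector space whose $k$-simplices are the continuous morphisms of complexes $V\to\Omega(\Delta^k)$. The following lemma is proved by the classical argument for the simplicial de Rham theorem, as in \cite{Car76}.

\begin{lemm}\label{lemm: de Rham}
The map $\int:NZ(V)\to V'$ that sends a $k$-simplex $\varphi$ to $v\mapsto\int_{\Delta^k}\varphi(v)$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
Let $E^p$ be the simplicial vector space of continuous linear maps $V\to\Omega(\Delta^\bullet)$ that lower degrees by $p$. Let $B^p\subset Z^p\subset E^p$ be the boundaries and cycles for the differential $D\varphi=d\varphi-(-1)^p\varphi d$, so that $Z^0=Z(V)$. The homotopy of the Poincar\'e lemma on $\Delta^k$ is continuous, so $Z^p/B^p$ is the constant simplicial vector space $H_p(V')$. Moreover $\pi_*E^p=0$. Indeed, $E^p$ is a module over the simplicial ring $\Omega^0(\Delta^\bullet)$, and $1=0$ in $\pi_0$ of this ring because some function on $\Delta^1$ has boundary values $0$ and $1$. The exact sequences
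\[0\to B^p\to Z^p\to H_p(V')\to0,\qquad 0\to Z^{p+1}\to E^{p+1}\xrightarrow{D}B^p\to0\]
now give isomorphisms $\pi_0Z^p\cong H_p(V')$ and $\pi_kZ^p\cong\pi_kB^p\cong\pi_{k-1}Z^{p+1}$ for $k\geq1$. The latter sends $[D\psi]$ to $[\partial\psi]$, where $\partial$ is the simplicial boundary. By Stokes' formula, integration defines maps $\pi_kZ^p\to H_{k+p}(V')$, and $\int D\psi$ is homologous to $\int\partial\psi$. These maps are therefore isomorphisms, by induction on $k$.
\end{proof}

\begin{prop}\label{prop: W and b}
The operads $\og^W\otimes\C$ and $\og^b$ are quasi-isomorphic.
\end{prop}

\begin{proof}
Write $Z(M)=Z(\Omega(M))$. This is a lax symmetric monoidal functor of the manifold $M$, with product given by $(\varphi_1\times\varphi_2)(\alpha_1\times\alpha_2)=\varphi_1(\alpha_1)\wedge\varphi_2(\alpha_2)$. The map $\int:NZ(M)\to\Omega(M)'$ is monoidal by Fubini's theorem, since the signed shuffles form an oriented triangulation of a product of simplices.

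Let $S^\infty_\bullet(M)\subset S_\bullet(M)$ be spanned by the smooth simplices. The map $\sigma\mapsto\sigma^*$ is a monoidal natural transformation $S^\infty_\bullet(M)\to Z(M)$. By Lemma \ref{lemm: de Rham} and de Rham's theorem, it induces a weak equivalence $S^\infty_\bullet(M)\otimes\C\to Z(M)$.

Let $G\subset\on{Sing}(S^1)$ be the simplicial group of smooth simplices. A circle action $\mu:S^1\times M\to M$ gives an action of $G$ on $Z(M)$, by $g\cdot\varphi=(g^*\times\varphi)\circ\mu^*$. By monoidality, $S^\infty_\bullet(\od)\to Z(\od)$ is a morphism of operads with $G$-action.

The basic simplices form a suboperad $Z^b\subset Z(\od)$, and they are fixed by $G$. Indeed, if $t$ is the coordinate on $S^1$, then $\mu^*\alpha=t^*\alpha+\ell(t)\wedge\iota\, t^*\alpha$. So $(\mathrm{id}\,\widehat{\otimes}\,\varphi)(\mu^*\alpha)=1\otimes\varphi(\alpha)$ when $\varphi$ is basic, and hence $g\cdot\varphi=\varphi$. Lemma \ref{lemm: de Rham}, applied to the target of \eqref{eqn: retraction}, shows that
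\[\textstyle\int:NZ^b\to\og^b\]
is a quasi-isomorphism of operads.

Now consider the morphisms of operads
\[S_\bullet(\od)^{h\on{Sing}(S^1)}\longrightarrow S_\bullet(\od)^{hG}\longleftarrow S^\infty_\bullet(\od)^{hG}\longrightarrow Z(\od)^{hG}\longleftarrow Z^b.\]
In arity $n$, the homotopy groups of the first three terms map to $H_*(\od(n))$ and those of the last two map to $H_*(\od(n);\C)$, compatibly with the arrows. Each of these five maps is injective with image $\ker\Delta$. This follows from Lemma \ref{lemm: fixed points} for the first four, and from \eqref{eqn: homology of basic} for the last. Thus all the arrows become weak equivalences once the first three terms are tensored with $\C$. Applying $N$ finishes the proof.
\end{proof}

\subsection{Formality}

We use the descent theorem of Guill\'en, Navarro, Pascual and Roig \cite[Theorem 6.2.1]{GNPR05} in the following form. Let $P$ be a dg operad over $\Q$ with $P(0)=0$, $P(1)=\Q$ and finite-dimensional homology in each arity. If $P\otimes\C$ is formal over $\C$, then $P$ is formal over $\Q$.

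\begin{theo}\label{theo: W}
The Westerland model $\og^W$ is formal over $\Q$.
\end{theo}

\begin{proof}
By Propositions \ref{prop: W and b} and \ref{prop: Cauchy}, the operad $\og^W\otimes\C$ is quasi-isomorphic to its homology $\Grav^W\otimes\,\C$. Each $\Grav^W(n)$ is finite-dimensional, so the descent theorem applies.
\end{proof}

\section{The Getzler--Kapranov model}

\subsection{Definition}

Let $E(n)$ be the Fr\'echet complex of smooth forms on $\Mbar_{0,n+1}$ with logarithmic singularities along the boundary. By the logarithmic de Rham theorem, which is a local statement \cite[3.1.8 and 3.2.3]{Del71}, the restriction $E(n)\to\Omega(\M_{0,n+1})$ is a quasi-isomorphism. A Fr\'echet complex with finite-dimensional cohomology has differentials with closed range, and its continuous dual computes the dual of its cohomology \cite[\S 10]{Ser55}. Thus $E(n)'$ has homology $H_*(\M_{0,n+1};\C)$.

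The composition $\circ_i$ corresponds to the boundary divisor $\Mbar_{0,r+1}\times\Mbar_{0,s+1}$ on which the points $i,\ldots,i+s-1$ have collided. The residue along this divisor is a map
\[\Res:E(n)\to E(r)\widehat{\otimes}E(s)\]
of degree $-1$. If $q$ is a local equation of the divisor, and $a$ and $b$ have no pole along it, then $\Res(a+\ell(q)\wedge b)=b|_{q=0}$. This normalization includes the factor $2\pi\sqrt{-1}$ that makes residues rational in cohomology.

\begin{defi}[{\cite[\S 6.10]{GK98}, \cite[\S 3.1]{DH18}}]
The \emph{Getzler--Kapranov model} $\og^{GK}$ is the operad formed by the suspended strong duals $\Sigma E(n)'$, with compositions dual to the residues:
\begin{equation}\label{eqn: GK composition}
\Sigma x\circ_i\Sigma y=(-1)^{|x|}\,\Sigma\Res^\vee(x\otimes y).
\end{equation}
We write $\Grav^{GK}(n)=\Sigma H_*(\M_{0,n+1})$ for the rational form of its homology.
\end{defi}

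The sign in \eqref{eqn: GK composition} is the Koszul sign of the suspension.

\subsection{Formality}

Each generator of $R(n)$ is $\ell(f)$ for an invertible regular function $f=(z_j-z_k)/(z_{j'}-z_{k'})$ on $\M_{0,n+1}$. Locally on $\Mbar_{0,n+1}$, such a function is a unit times a Laurent monomial in the equations of the boundary. Hence $R(n)\subset E(n)$. As in \cite{GK98,AP17,DH18}, formality will come from this subcomplex of holomorphic forms. Here Arnold's theorem takes the place of Hodge theory.

\begin{lemm}\label{lemm: residue}
For $\alpha\in R(n)$, the form $\Res\alpha$ lies in $R(r)\otimes R(s)$. It is congruent to $\iota''\delta\alpha$ modulo the ideal of $A(r)\otimes A(s)$ generated by $\omega'_{12}$ and $\omega''_{12}$.
\end{lemm}

\begin{proof}
Identify $\M_{0,r+1}\times\M_{0,s+1}$ with the slice $z_1=w_1=0$, $z_2=w_2=1$ of $\Conf_r\times\Conf_s$. Over this slice and near $q=0$, the map $m$ is the standard chart of $\Mbar_{0,n+1}$ along the open part of our divisor, and $q$ is an equation of the divisor. By Lemma \ref{lemm: pullback}, $\Res\alpha$ is the restriction of $\iota''\delta\alpha$ to the slice. In terms of \eqref{eqn: A and R}, this restriction kills $\omega'_{12}$ and $\omega''_{12}$ and is the identity on $R(r)\otimes R(s)$.
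\end{proof}

\begin{theo}\label{theo: GK}
The Getzler--Kapranov model $\og^{GK}$ is formal.
\end{theo}

\begin{proof}
The complex $R(n)\otimes\C$ has zero differential, and its inclusion in $E(n)$ is a quasi-isomorphism because $R(n)\cong H^*(\M_{0,n+1})$. These inclusions are $\Sigma_n$-equivariant, and they are compatible with residues by Lemma \ref{lemm: residue}. Their suspended duals form a continuous quasi-isomorphism of operads $\og^{GK}\to\Grav^{GK}\otimes\,\C$.
\end{proof}

\section{Comparing the two homology operads}

Both operad structures are now expressed in terms of $\delta$, so they can be compared directly.

\begin{theo}\label{theo: comparison}
The transfer $\Sigma x\mapsto\tau x$ is an isomorphism of operads $\Grav^{GK}\to\Grav^W$ over $\Q$.
\end{theo}

\begin{proof}
We know that it is an equivariant bijection in each arity. Let $x\in H_*(\M_{0,r+1})$ and $y\in H_*(\M_{0,s+1})$. Since $\Grav^W$ is a suboperad of $H_*(\od)$, we have $\tau x\circ_i\tau y=\tau v$ for a unique $v\in H_*(\M_{0,n+1})$.

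Choose a generator $\omega$ of $A(n)$ with $\delta\omega=\omega'_{12}$, and let $\alpha\in R(n)$. We have
\[\delta\alpha=\iota''(\omega''_{12}\,\delta\alpha)+\omega''_{12}\,\iota''\delta\alpha.\]
The first summand lies in $A(r)\otimes R(s)$, and $\tau y$ vanishes on $R(s)$. Formula \eqref{eqn: transfer} and Lemma \ref{lemm: residue} therefore give
\begin{align*}
\pair{v}{\alpha}=\pair{\tau x\circ_i\tau y}{\omega\alpha}
&=\pair{\tau x\times\tau y}{\omega'_{12}\,\delta\alpha}\\
&=\pair{\tau x\times\tau y}{\omega'_{12}\,\omega''_{12}\Res\alpha}
=(-1)^{|x|}\pair{x\times y}{\Res\alpha}.
\end{align*}
By \eqref{eqn: GK composition}, this says that $\Sigma v=\Sigma x\circ_i\Sigma y$.
\end{proof}

\end{document}
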